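\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\K{\mathfrak{K}}
\def\Q{\mathfrak{Q}}
\def\Ent{\mathrm{Ent}}
\def\eps{\varepsilon}

\begin{document}

\title[The quasi-local coarse Novikov conjecture and Property (H)]{Failure of the quasi-local coarse Novikov conjecture inside a Banach space with Property (H)}
\author{Claude}
\date{Autonomous unpublished manuscript}


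\begin{abstract}
We construct a metric space with bounded geometry which coarsely embeds into a reflexive Banach space with Kasparov and Yu's Property (H), and whose quasi-local coarse assembly map is neither rationally injective nor rationally surjective. The class that is killed has infinite order in the $K$-theory of the Roe algebra, and hence of the strongly quasi-local algebra. The space contains no expanders. In place of ghost projections we use Bott--Dirac operators on Gaussian spaces, for which we prove a dimension-free commutator estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a discrete metric space with bounded geometry. The coarse Novikov conjecture predicts the injectivity of the coarse assembly map $\mu:KX_*(X)\to K_*(C^*(X))$, where $C^*(X)$ is the Roe algebra. A counterexample was recently given in \cite{OAI26}, so some geometric hypothesis is needed, and the main positive results are embedding theorems. Yu \cite{Yu00} proved that $\mu$ is an isomorphism if $X$ coarsely embeds into a Hilbert space. Chen, Wang and Yu \cite{CWY15} proved injectivity when the target is a Banach space with Property (H).

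\begin{introdefn}[{\cite[Definition 1.1]{KY12}}]\label{defn:H}
A real Banach space $V$ has \emph{Property (H)} if there are increasing sequences of finite dimensional subspaces $V_n$ of $V$, with dense union, and $W_n$ of a real Hilbert space, together with a uniformly continuous map of unit spheres $\psi:S(\bigcup_nV_n)\to S(\bigcup_nW_n)$ which restricts to a map $S(V_n)\to S(W_n)$ of degree one for every $n$.
\end{introdefn}

The Roe algebra is contained in the quasi-local algebra $C^*_q(X)$, which goes back to Roe \cite{Roe88} and receives the indices of uniform pseudo-differential operators \cite{Eng19}. To know that such indices do not vanish, one needs the injectivity of the \emph{quasi-local coarse assembly map}
\[
\mu_q: KX_*(X)\stackrel{\mu}{\longrightarrow}K_*(C^*(X))\stackrel{i_*}{\longrightarrow}K_*(C^*_q(X)).
\]
Following \cite[Section 4]{CGZ21}, the \emph{quasi-local coarse Novikov conjecture} is the statement that $\mu_q$ is injective, and the \emph{quasi-local coarse Baum--Connes conjecture} is the statement that it is bijective. The natural question is whether the embedding theorems remain true for $\mu_q$.

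Their proofs require operators to almost commute with slowly varying \emph{matrix-valued} functions, whereas quasi-locality gives this only for scalar functions. Bao, Chen and Zhang \cite{BCZ23} therefore introduced the intermediate strongly quasi-local algebra $C^*_{sq}(X)$ and extended Yu's theorem to it. Chen, Gao and Zhang \cite{CGZ21} did the same for the Property (H) theorem. Fu, Li and Zhang \cite{FLZ26} have since shown that $C^*_{sq}(X)=C^*(X)$ for all $X$. Completing \cite{SZ20,Oza23}, they also showed that $C^*_q(X)=C^*(X)$ exactly when $X$ has Property A. In $K$-theory, Li, Zhang and Zhu \cite{LZZ26} proved that the analogue of $i_*$ for uniform algebras is not surjective for certain expanders. These results leave the question open.

We answer it negatively for Property (H).

\begin{introthm}\label{thm:main}
There are a discrete metric space $X$ with bounded geometry and a class $\alpha\in KX_1(X)$ such that:
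\begin{enumerate}
\item $X$ coarsely embeds into a separable reflexive Banach space with Property (H);
\item $\mu(\alpha)$ has infinite order in $K_1(C^*(X))$, while $\mu_q(\alpha)=0$;
\item the cokernel of $i_*:K_0(C^*(X))\to K_0(C^*_q(X))$ surjects onto $\Z$.
\end{enumerate}
In particular, $\mu_q$ is neither rationally injective nor rationally surjective.
\end{introthm}

Thus, with Property (H) as in Definition \ref{defn:H}, the word ``strongly'' cannot be removed from the theorem of \cite{CGZ21}. (That paper quotes Property (H) with homeomorphisms in place of degree one maps; see Section \ref{sec:hilbert}.) Together with \cite{FLZ26}, Theorem \ref{thm:main} also shows that $C^*_{sq}(X)\hookrightarrow C^*_q(X)$ is neither injective nor surjective on $K$-theory.

By \cite{BGLMPS26}, no sequence of expanders coarsely embeds into $X$. So we cannot use the ghost projections on expanders which underlie \cite{HLS02,Oza23,LZZ26}. Our substitute is a \emph{formal difference} of projections, namely the index class of a Bott--Dirac operator \cite{HKT98}. It has rank one, but the operator has no uniform spectral gap. The difference is nevertheless quasi-local, because of the following estimate. Here $A_\lambda$ is an Ornstein--Uhlenbeck operator on a Gaussian space, and $R_\lambda$ is the resolvent of the corresponding Bott--Dirac operator (see Sections \ref{ssec:gauss} and \ref{sec:dirac}).

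\begin{introthm}\label{thm:comm}
Let $t\geq1$ be an integer and let $F$ be a measurable function with values in $[-1,1]$. For every weight $\lambda$,
\[
\|[A_\lambda,F]\|\leq \frac{e^{-4t^2}}{2t}\qquad\text{implies}\qquad\|[R_\lambda,F]\|\leq\frac{6}{\sqrt t}.
\]
\end{introthm}

The space $X$ lies over the plane $\Z^2$. Its fibres are finite approximations to Gaussian spaces of growing dimension, joined by random edges sampled from the kernels of the operators $A_\lambda$. The class $\alpha$ is the fundamental class of the horizontal axis. Far from the axis $X$ is locally a tree, so the axis bounds nothing. In the quasi-local algebra, Theorem \ref{thm:comm} lets us push it to infinity all the same.

Section \ref{sec:pre} contains the preliminaries, and Theorem \ref{thm:comm} is proved in Section \ref{sec:dirac}. We construct $X$ in Section \ref{sec:space} and study the index of $\alpha$ in both algebras in Section \ref{sec:K}. The Banach space is built in Section \ref{sec:banach}. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:hilbert} records what remains open.

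\smallskip
\textbf{Convention.} We take $0\in\N$. Hilbert norms of vectors are often written $|\cdot|$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. The closed unit ball of a normed space $V$ is $B(V)$, and $\K$ denotes compact operators.

\section{Preliminaries}\label{sec:pre}

\subsection{Roe algebras and quasi-local algebras}

Let $X$ be a discrete metric space with bounded geometry, and let $\H=\bigoplus_{x\in X}\H_x$ with each $\H_x$ separable and infinite dimensional. An operator $T$ on $\H$ is \emph{quasi-local} if for every $\eps>0$ there is $r$ such that $\|\chi_{C'}T\chi_C\|\leq\eps$ whenever $d(C,C')>r$. These operators form a unital $C^*$-algebra $\Q(X)$, whose locally compact elements form $C^*_q(X)$. The Roe algebra $C^*(X)$ is the closure of the locally compact operators of finite propagation.

\begin{prop}[{\cite[Theorem 2.8]{ST19}, \cite{SZ20}}]\label{prop:ST}
An operator $T$ is quasi-local if and only if for every $\eps>0$ there is $\delta>0$ such that $\|[T,F]\|\leq\eps$ for all $\delta$-Lipschitz $F:X\to[-1,1]$. If $X$ has Property A, for instance if it is coarsely equivalent to $\Z$, then $C^*_q(X)=C^*(X)$.
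\end{prop}

Let $\mathcal A$ be an ideal in a unital $C^*$-algebra $\mathcal B$. Two projections $e,e'\in\mathcal B$ with $e-e'\in\mathcal A$ define a difference class $[e,e']\in K_0(\mathcal A)$. It is additive under orthogonal sums, and invariant under homotopies of such pairs and under conjugation by isometries in $\mathcal B$.

Our graphs may have loops and multiple edges, and each edge has a positive integer length. A \emph{trail} is a path with no repeated edge. The \emph{$r$-components} of a metric space are the classes of the equivalence relation generated by $d(x,y)\leq r$.

\subsection{Maps of spheres}

For $a>0$ define $\varrho_a:\R^n\to S^n$ by
\[
\varrho_a(v)=\big(\sin(\pi|v|/a)\,v/|v|,\ \cos(\pi|v|/a)\big)\quad\text{if }|v|\leq a,
\]
and let it send all other points to the \emph{pole} $(0,-1)$. It is $(\pi/a)$-Lipschitz in every dimension.

\begin{lem}\label{lem:sum}
Let $V_1,V_2,\dots$ be normed spaces with $2\leq\dim V_j<\infty$. Suppose there are degree one maps $\psi_j:S(V_j)\to S^{\dim V_j-1}$ which are $\frac12$-H\"older with a common constant. Then the $\ell^2$-sum of the $V_j$ has Property (H).
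\end{lem}

\begin{proof}
Extend $\psi_j$ to $V_j$ by positive homogeneity. The extension preserves norms and satisfies $|\psi_j(x)-\psi_j(y)|^2\leq C\|x-y\|(\|x\|+\|y\|)$, with $C$ independent of $j$. By the Cauchy--Schwarz inequality, $\bigoplus_j\psi_j$ is $\frac12$-H\"older on the unit sphere of the sum. On $S(V_1\oplus\dots\oplus V_n)$ it is the join of $\psi_1,\dots,\psi_n$, so it has degree one.
\end{proof}

\subsection{Gaussian spaces}\label{ssec:gauss}

Let $\Omega=\prod_{j\geq1}\R$, with the standard Gaussian product measure $\gamma$. A \emph{weight} is a sequence $\lambda=(\lambda_j)$ in $(0,\infty]$ such that $J=\{j:\lambda_j<\infty\}$ is finite. Its Ornstein--Uhlenbeck semigroup is
\[
P_t\phi(y)=\int\phi\Big(\big(\rho_jy_j+(1-\rho_j^2)^{1/2}z_j\big)_j\Big)\,d\gamma(z),\qquad\rho_j=e^{-t\lambda_j},\quad t>0.
\]
We put $A_\lambda=P_1$. The Hermite polynomial of multi-index $\beta$ is an eigenvector of $A_\lambda$ with eigenvalue $e^{-\langle\lambda,\beta\rangle}$, where $0\cdot\infty=0$. Thus $A_\lambda$ is a positive Hilbert--Schmidt contraction on $L^2(\Omega)$. Its kernel is a symmetric probability density on $\Omega\times\Omega$, with both marginals $\gamma$.

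If $\lambda_j\geq\eps$ for all $j$, then Nelson's hypercontractivity theorem \cite{Nel73} says that $A_\lambda$ is a contraction from $L^2$ to $L^q$, where $q=1+e^{2\eps}$. Hence
\begin{equation}\label{eq:nelson}
\|\chi_ZA_\lambda\|\leq\gamma(Z)^{1/2-1/q}\qquad\text{for measurable }Z\subseteq\Omega.
\end{equation}

\section{Bott--Dirac operators}\label{sec:dirac}

Let $\F=L^2(\Omega)\otimes\bigwedge\ell^2$. Let $c_j$ be exterior multiplication by the $j$-th basis vector, and let $\sigma=\pm1$ be the parity grading. Functions on $\Omega$, as well as $A_\lambda$, act on the first factor. Given a weight $\lambda$, consider on the subspace $\F_J=L^2(\R^J,\gamma)\otimes\bigwedge\mathbb C^J$ the operator
\[
B_\lambda=\sum_{j\in J}\sqrt{\lambda_j}\,(\partial_j\otimes c_j+\partial_j^*\otimes c_j^*),\qquad B_\lambda^2=\sum_{j\in J}\lambda_j(\partial_j^*\partial_j+c_jc_j^*).
\]
It preserves the finite dimensional joint eigenspaces of the operators $\partial_j^*\partial_j+c_jc_j^*$, so it is essentially self-adjoint on polynomials. It is odd, so $(\sigma+B_\lambda)^2=1+B_\lambda^2$. Define
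\[
R_\lambda=(\sigma+B_\lambda)^{-1}\ \text{ on }\F_J,\qquad R_\lambda=0\ \text{ on }\F_J^\perp.
\]
On the joint eigenspace of multi-index $\beta$, the norm of $R_\lambda$ is $(1+\langle\lambda,\beta\rangle)^{-1/2}$. In particular $R_\lambda$ is compact. We also have
\begin{equation}\label{eq:energy}
\|\xi\|^2+\sum_{j\in J}\lambda_j\|\partial_j\xi\|^2\leq\|(\sigma+B_\lambda)\xi\|^2,
\end{equation}
and consequently
\begin{equation}\label{eq:low}
\|\chi_{[0,e^{-E}]}(A_\lambda)R_\lambda\|\leq(1+E)^{-1/2}\qquad\text{for }E>0.
\end{equation}

Put $e_\infty=(1-\sigma)/2$. Then $e_\infty+R_\lambda$ is a projection. Indeed, on $\F_J$ the self-adjoint operator $2R_\lambda-\sigma=(\sigma(1-B_\lambda^2)+2B_\lambda)(1+B_\lambda^2)^{-1}$ has square one.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Put $F_t=P_tF$. We show that $R_\lambda$ almost commutes with $F_t$, and then that $(F-F_t)R_\lambda$ is small.

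\emph{Step 1.} The function $F_t$ is smooth and depends only on the coordinates in $J$, so it preserves $\F_J$ and $\F_J^\perp$. For $j\in J$,
\[
\partial_jF_t(y)=\frac{\rho_j}{(1-\rho_j^2)^{1/2}}\int z_j\,F\big(\rho y+(1-\rho^2)^{1/2}z\big)\,d\gamma(z).
\]
Since $\lambda_j\rho_j^2/(1-\rho_j^2)\leq1/(2t)$, Bessel's inequality gives $\sum_j\lambda_j(\partial_jF_t)^2\leq1/(2t)$ everywhere. So $F_t$ preserves the domain of $B_\lambda$, and
\[
[B_\lambda,F_t]=\sum_{j\in J}\sqrt{\lambda_j}\,(\partial_jF_t)\otimes(c_j-c_j^*).
\]
This skew-adjoint operator has square $-\sum_j\lambda_j(\partial_jF_t)^2$; here we use that $F$ is scalar. Therefore $\|[R_\lambda,F_t]\|\leq(2t)^{-1/2}$.

\emph{Step 2.} Let $\xi\in\F_J$ be a polynomial with $\|(\sigma+B_\lambda)\xi\|\leq1$. Put
\[
u(y)=\frac{1+|\xi(y)|^2}{1+\|\xi\|^2}.
\]
This is a polynomial probability density, with $u\geq\frac12$ and $|\xi|^2\leq2u$. By \eqref{eq:energy}, its Fisher information $I(u)=\sum_{j\in J}\lambda_j\int(\partial_ju)^2/u$ is at most $4$.

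Write $\Ent(u)=\int u\log u$, so that $\frac{d}{ds}\Ent(P_su)=-I(P_su)$. Moreover $I(P_su)\leq I(u)$, because
\[
(\partial_jP_su)^2\leq(P_s\partial_ju)^2\leq P_su\cdot P_s\big((\partial_ju)^2/u\big).
\]
Hence $\Ent(u)-\Ent(P_tu)\leq4t$.

Let $a$ be the kernel of $P_t$. The probability measure $\nu$ on $\Omega\times\Omega$ with density $u(y)a(y,y')$ has marginal densities $u$ and $P_tu$. Put
\[
w(y,y')=\big(P_tu(y')/u(y)\big)^{1/2},\qquad g(y,y')=(F(y)-F(y'))^2\in[0,4].
\]
The entropy bound says that $\int\log w\,d\nu\geq-2t$. Since $P_t=A_\lambda^t$, we also have
\begin{align*}
\int w\,d\nu&=\big\langle\sqrt u,\,P_t\sqrt{P_tu}\big\rangle\leq1,\\
\int gw\,d\nu&=\big\langle\sqrt u,\,[F,[F,P_t]]\sqrt{P_tu}\big\rangle\leq2t\|[A_\lambda,F]\|\leq e^{-4t^2}.
\end{align*}
Now $e^{t^2g}\leq1+e^{4t^2}g$, so Jensen's inequality gives
\[
t^2\int g\,d\nu-2t\leq\int\log(e^{t^2g}w)\,d\nu\leq\log\int e^{t^2g}w\,d\nu\leq\log2.
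\]
Thus $\int g\,d\nu\leq3/t$. As $(F-F_t)(y)^2\leq\int g(y,y')a(y,y')\,d\gamma(y')$, we get $\|(F-F_t)\xi\|^2\leq6/t$. By density, $\|(F-F_t)R_\lambda\|\leq(6/t)^{1/2}$.

The two steps give $\|[R_\lambda,F]\|\leq(2t)^{-1/2}+2(6/t)^{1/2}\leq6/\sqrt t$.
\end{proof}

We shall use one path of weights. Given integers $0=n_0<n_1<\cdots$, define for $s\in[i,i+1]$
\begin{equation}\label{eq:path}
\lambda_j(s)=\begin{cases}1/s,&j\leq n_i,\\ 1/(s(s-i)),&n_i<j\leq n_{i+1},\\ \infty,&j>n_{i+1}.\end{cases}
\end{equation}
Each $\lambda_j$ is a continuous map to $(0,\infty]$, and $\lambda_j(s)\geq1/s$. Write $A(s)$ and $R(s)$ for the corresponding operators. By the eigenspace decompositions above, $A(s)$ is continuous in the Hilbert--Schmidt norm and $R(s)$ is norm continuous. Note that $R(0)$ is the rank one projection onto $1\otimes1$.

\section{Construction of the space}\label{sec:space}

Fix successively finer partitions $\P_k$ ($k\in\N$) of $\Omega$ into $2^k$ \emph{atoms} of equal measure, which generate the $\sigma$-algebra modulo null sets. Let $E_k$ be the conditional expectation onto $\P_k$. We identify a set of atoms with its union. Put
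\[
X^+=\{(t,k,x):t\in\Z,\ k\in\N,\ x\in\P_k\},\qquad\pi(t,k,x)=(t,k).
\]
We call $k$ the \emph{level} of $(t,k,x)$. The \emph{strip} $X(k,r)$ is the set of points whose level is within $r$ of $k$.

We use the module $\ell^2(\Z)\otimes\ell^2(\N)\otimes\F$, in which $(t,k,x)$ corresponds to the subspace $\delta_t\otimes\delta_k\otimes\chi_x\F$. Let $U$ and $S$ be the shifts on $\ell^2(\Z)$ and $\ell^2(\N)$. Given a sequence $(s_k)$, put $A_k=A(s_k)$ and $R_k=R(s_k)$. Let $A$ and $R$ be the operators which act at level $k$ by $A_k$ and $R_k$.

\begin{prop}\label{prop:space}
There are integers $n_i$, a sequence $(s_k)$ with $s_0=0$, and a connected graph with vertex set $X^+$ whose path metric has the following properties.
\begin{enumerate}
\item[(X1)] $X^+$ has bounded geometry and $\pi$ is $1$-Lipschitz. Consecutive points of level $0$ are joined by an edge of length $1$, and $d((t,k,x),(t,0,\Omega))=k$. Every edge either preserves $t$, or preserves $k$ and changes $t$ by one.
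\item[(X2)] For every $M$ and all large $k$, there is a map $f$ from $X(k,M)$ to a Euclidean space such that
\[
h/2\leq|f(x)-f(y)|^2\leq2h
\]
whenever $x,y$ are the ends of a non-backtracking path in $X(k,M)$ with $h$ edges and length at most $M$.
\item[(X3)] The operators $UA$ and $SA$ are quasi-local.
\item[(X4)] $\|A_{k+1}-A_k\|\to0$, $\|R_{k+1}-R_k\|\to0$ and $\sup_k\|R_{k+1}-R_k\|<1$.
\end{enumerate}
\end{prop}

Note that the strips in (X2) contain no cycle of length at most $M$.

\begin{proof}
\emph{Step 1: the parameters.} Let $i\geq100$. By \eqref{eq:nelson} there is $\theta_i>0$ such that $\|\chi_ZA_\lambda\|\leq1/i$ whenever $\gamma(Z)\leq\theta_i$ and all $\lambda_j\geq1/(i+1)$. Put $\eta_i=\theta_i/(10i(4i^2)^i)$. For $a\geq2$ put
\[
f_a(y)=\big(a/(2n_{a-1})\big)^{1/2}(y_1,\dots,y_{n_{a-1}}).
\]
Suppose that $s\in[i,i+1]$, $a\in\{i,i+1\}$ and $1\leq h\leq\sqrt i$, and let $(y,y')$ be distributed according to the kernel of $A(s)^h$. The variables $y_j-y'_j$ with $j\leq n_i$ are independent centred Gaussians of variance $2(1-e^{-h/s})$. So $|f_a(y)-f_a(y')|^2$ has mean $a(1-e^{-h/s})\in[0.9h,1.1h]$ and variance at most $3h^2/n_{a-1}$. We choose $(n_i)$ growing so fast that in all these cases
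\begin{equation}\label{eq:par1}
\mathbb P\big(|f_a(y)-f_a(y')|^2\notin[3h/4,5h/4]\big)\leq\eta_i.
\end{equation}

Next we choose integers $m_i$, and then a sequence $(s_k)$ increasing from $0$ to $\infty$. We call $i=\lfloor s_k\rfloor$ the \emph{stage} of $k$, and put $\widetilde A_k=E_{m_i}A_kE_{m_i}$. As $m\to\infty$, we have $E_mA(s)E_m\to A(s)$ in the Hilbert--Schmidt norm, locally uniformly in $s$. So if the $m_i$ are large enough and $(s_k)$ then increases slowly enough, the following holds. Whenever $k$ has stage $i\geq100$, $|l-k|\leq i$ and $a\in\{i,i+1\}$, we have $k\geq m_i+i$, $|s_l-s_k|<1$ and
\begin{equation}\label{eq:par2}
\|\widetilde A_l-A_k\|_{HS}\leq\eta_i/i,\qquad\gamma\{|f_a-E_lf_a|>1/20\}\leq\eta_i.
\end{equation}
Slow increase also gives (X4). It further allows us to make the first level $k_i$ of stage $i$ as large as we wish.

\emph{Step 2: a random graph.} We define a graph on $\bigsqcup_k\P_k$. Let $k$ have stage $i\geq100$, let $l\in\{k,k+1\}$ and let $1\leq j\leq i$. Sample $j2^k$ pairs $(y,y')$ according to the kernel of $\widetilde A_k$, all samples being independent. Each pair gives an edge of length $j$ from the atom of $\P_k$ containing $y$ to the atom of $\P_l$ containing $y'$. These edges form the \emph{bundle} $(k,l,j)$.

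We prune this graph twice. An atom is a \emph{crowded} source, or target, of a bundle if more than $j^2$ edges of the bundle start, or end, there. First we delete from each bundle the edges with a crowded source or target.

Regard $f_a$ as a function on atoms by taking mean values. An atom of stage $i\geq100$ is \emph{bad} if, after the first pruning, it is the initial vertex $x_0$ of a trail $x_0,\dots,x_h$ of length at most $\sqrt i$ such that
\begin{equation}\label{eq:bad}
|f_a(x_0)-f_a(x_h)|^2\notin[h/2,2h]\quad\text{for some }a\in\{i,i+1\}.
\end{equation}
Secondly we delete all edges at bad atoms. Call the resulting graph $\Gamma$.

\emph{Step 3: three likely events.} Let $k$ have stage $i\geq100$ and write $m=m_i$. Below, $C_i$ denotes constants depending only on $i$ and $m_i$. We claim that, outside an event of probability $C_i2^{-k}$, the following hold for all bundles $(k,l,j)$ as originally sampled.
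\begin{enumerate}
\item[(a)] Each $Q\in\P_m$ contains at most $2j2^k\gamma(Q)$ of the points $y$, and at most that many of the points $y'$.
\item[(b)] Let $I,I'$ be $\P_m$-measurable, and let $C\subseteq I$ and $C'\subseteq I'$ be sets of atoms of $\P_k$ and $\P_l$. If no edge of the bundle goes from $C$ to $C'$, then
\[
\langle\chi_C,\widetilde A_k\chi_{C'}\rangle\leq3(\gamma(I)+\gamma(I'))/j.
\]
\item[(c)] The set $Z_k$ of bad atoms of $\P_k$ has measure at most $\theta_i$.
\end{enumerate}

Statement (a) follows from Chebyshev's inequality. For (b), fix non-empty $I,I'$ and put $v=\gamma(I)+\gamma(I')$. There are at most $4^{2^kv}$ pairs $(C,C')$. A pair violating the inequality receives no edge with probability at most $e^{-3\cdot2^kv}$. So (b) fails for a given bundle with probability at most $4^{2^m}\exp(-2^{k-m})$.

For (c), define the \emph{type} of a trail to be the list of the bundles it uses, together with the directions in which it crosses them. Starting from level $k$, there are at most $(4i)^h$ types with $h$ edges and length at most $\sqrt i$. Fix one, with bundles $(p_r,l_r,j_r)$ for $1\leq r\leq h$. The kernel of $\widetilde A_{p_r}$ is constant on products of the relevant atoms, and distinct edges are independent. So the expected number of sampled trails of this type through $x_0,\dots,x_h$ is at most
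\[
\prod_{r=1}^hj_r2^{p_r}\widetilde A_{p_r}(x_{r-1},x_r)\gamma(x_{r-1})\gamma(x_r)\leq i^h\prod_{r=1}^h\widetilde A_{p_r}(x_{r-1},x_r)\gamma(x_r).
\]
Multiply by $\gamma(x_0)$ and sum over the sequences satisfying \eqref{eq:bad}. The result is $i^h$ times the probability of \eqref{eq:bad} for the atoms of a pair distributed according to the kernel of $\widetilde A_{p_1}\cdots\widetilde A_{p_h}$. By \eqref{eq:par2}, this kernel is within $\eta_i$ of the kernel of $A_k^h$ in $L^2$, hence in $L^1$. By \eqref{eq:par1} and \eqref{eq:par2}, the probability is therefore at most $\eta_i+2\cdot3\eta_i$. Summing over types gives $\E\gamma(Z_k)\leq0.7\theta_i$.

The variable $\gamma(Z_k)$ depends on at most $C_i2^k$ samples. Changing one of them alters at most $C_i$ edges of the once pruned graph, whose degrees near level $k$ are at most $C_i$. So it alters $\gamma(Z_k)$ by at most $C_i2^{-k}$. By the Efron--Stein inequality the variance of $\gamma(Z_k)$ is at most $C_i2^{-k}$, and the claim follows.

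Take the $k_i$ so large that $\sum_iC_i2^{1-k_i}<1$, and fix an outcome for which (a)--(c) hold at all these levels.

\emph{Step 4: the graph on $X^+$.} An edge of $\Gamma$ from $x$ to $x'$ in the bundle $(k,l,j)$ gives, for each $t\in\Z$, an edge of length $j$ starting at $(t,k,x)$. It ends at $(t+1,k,x')$ if $l=k$, and at $(t,k+1,x')$ if $l=k+1$. We also join consecutive points of level $0$ by edges of length $1$. For $k\geq1$ we join $(t,k,x)$ to $(t,0,\Omega)$ by an edge of length $k$. For each $j$, the number of edges of length $j$ at a vertex is uniformly bounded, so (X1) holds.

A closed trail with at least one edge satisfies \eqref{eq:bad}. Hence $\Gamma$ has no cycle of length at most $M$ at high levels, and there every non-backtracking path of length at most $M$ is a trail. For large $k$, all levels in $X(k,M)$ have stage $a-1$ or $a$, for some $a>M^2+100$. Non-backtracking paths in this strip project to non-backtracking paths in $\Gamma$. So $f_a$ satisfies (X2).

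\emph{Step 5: quasi-locality.} Let $k$ have stage $i$, let $m=m_i$, and let $C\subseteq\P_k$ and $C'\subseteq\P_l$. Suppose first that no sampled edge of the bundle $(k,l,j)$ goes from $C$ to $C'$. Let $\nu$ be the measure on $C\times C'$ whose density is the kernel of $\widetilde A_k$. For non-negative $\P_m$-measurable unit vectors $u,v$, statement (b) gives
\[
\int\min\big(u(y)^2,v(y')^2\big)\,d\nu=\int_0^\infty\nu\big(\{u^2>r\}\times\{v^2>r\}\big)\,dr\leq6/j.
\]
The integral of the maximum is at most $2$, so $\int u(y)v(y')\,d\nu\leq(12/j)^{1/2}$. With $\phi=E_m\chi_C$ and $\phi'=E_m\chi_{C'}$, this says that $\|\phi'\widetilde A_k\phi\|\leq(12/j)^{1/2}$. The kernel is non-negative, so the Cauchy--Schwarz inequality gives
\[
\|\chi_{C'}\widetilde A_k\chi_C\|=\big\|\sqrt{\phi'}\,\widetilde A_k\sqrt\phi\big\|\leq\big(\|\phi'\widetilde A_k\phi\|\cdot\|\widetilde A_k\|\big)^{1/2}\leq(12/j)^{1/4}.
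\]

Now suppose only that no \emph{surviving} edge of the bundle goes from $C$ to $C'$. The last estimate applies once we remove the bad and the crowded atoms from $C$ and $C'$. By (c), removing the bad atoms changes $\chi_{C'}A_k\chi_C$ by at most $2/i$. By (a), the set $Z$ of crowded sources, or of crowded targets, satisfies $E_m\chi_Z\leq2/j$. Hence $\|\chi_Z\widetilde A_k\|\leq(2/j)^{1/2}$. Altogether,
\begin{equation}\label{eq:ql}
\|\chi_{C'}A_k\chi_C\|\leq2/i+\eta_i+2(2/j)^{1/2}+(12/j)^{1/4}.
\end{equation}

Given $\eps>0$, choose $j$ and then $\bar k$ so that for $k\geq\bar k$ the bundles $(k,l,j)$ exist and the right side of \eqref{eq:ql} is at most $\eps$. The operators $UA$ and $SA$ are weighted shifts over $\Z\times\N$, so the norm of any compression is a supremum over fibres of $\pi$. For two sets at distance more than $j+2\bar k+2$, the levels below $\bar k$ contribute nothing, by (X1). The other levels contribute at most $\eps$. This proves (X3).
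\end{proof}

Let $X=X^+\cup X^-$ be the double of this graph along the \emph{axis} $X^0\cong\Z$ of points of level $0$. The points of $X^-$ are given levels $k\leq0$, so that $\pi$ extends to a map $X\to\Z^2$. Both halves are isometrically embedded, and $X$ has bounded geometry. We shall use (X2) through the next lemma.

\begin{lem}\label{lem:forest}
Let $r,K,\rho\geq1$. For all large $k$ there is a map $f$ from $X(k,r)$ to a Euclidean space such that:
\begin{enumerate}
\item $|f(x)-f(y)|^2\leq2d(x,y)$ whenever $d(x,y)\leq r$;
\item if $Z\subseteq X(k,r)$ and $f(Z)$ is covered by $K$ balls of radius $\rho$, then for each $r$-component of $Z$ the union of all geodesics between its points is a tree.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho'=\rho+\sqrt{2r}$, $\Delta=rK(8\rho'^2+1)$ and $M=6(\Delta+r)$. Take $f$ from (X2); then (1) holds.

Consider a subset of $X(k,r)$ of diameter at most $M/3$. The geodesics between its points form a subgraph of $X(k,M)$ of radius at most $M/2$. This subgraph has no cycle of length at most $M$, so it is a tree. It thus suffices to show that the $r$-components of $Z$ have diameter at most $\Delta$.

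If not, there are $x_0,\dots,x_n\in Z$ with consecutive distances at most $r$, all within $\Delta+r$ of $x_0$, and with $d(x_0,x_n)>\Delta$. In the tree which they span, every edge of the geodesic $[x_0,x_n]$ lies on some $[x_a,x_{a+1}]$. So $[x_0,x_n]$ has more than $\Delta/r$ edges, and $f$ maps each of its vertices to within $\rho'$ of one of the $K$ centres. By (X2), each centre accounts for at most $8\rho'^2+1$ vertices. This contradicts the choice of $\Delta$.
\end{proof}

\section{The index of the axis}\label{sec:K}

Let $p$ be the rank one projection onto $\delta_0\otimes1\otimes1\in\ell^2(\N)\otimes\F$. Consider the unitary
\[
u=1+(U-1)\otimes p.
\]
The operator $u-1$ is supported on the axis, and $[u]$ generates $K_1(C^*(X^0))\cong\Z$.

\subsection{The quasi-local case}

\begin{prop}\label{prop:dies}
The class $[u]$ vanishes in $K_1(C^*_q(X^+))$.
\end{prop}

\begin{proof}
By (X3), $A=|UA|$ is quasi-local. A function on $X^+$ acts over each point of $\Z\times\N$ as a function on $\Omega$. So Proposition \ref{prop:ST} and Theorem \ref{thm:comm} show that $R$ is quasi-local.

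Let $l,j\in\Z$, and read negative powers as powers of the adjoint. For $n\geq|l|+|j|$, the difference
\[
U^lS^jA^n-(UA)^l(SA)^jA^{n-|l|-|j|}
\]
is a weighted shift whose weights tend to zero with the level, by (X4). By (X1) it is a limit of operators of finite propagation. Hence $U^lS^jA^n\in\Q(X^+)$. By the Stone--Weierstrass theorem, $U^lS^jg(A)\in\Q(X^+)$ for all $g\in C_0(0,1]$. By \eqref{eq:low}, $R$ is a norm limit of operators $g(A)R$. Since each $R_k$ is compact, we conclude that
\begin{equation}\label{eq:shiftR}
U^lS^jR\in C^*_q(X^+)\qquad\text{for all }l,j\in\Z.
\end{equation}

Now regard $S$, $\sigma$ and $R$ as operators on $\ell^2(\N)\otimes\F$. Let $\mathcal B$ be the $C^*$-algebra generated by them and $\K$, and let $\mathcal A$ be the closed ideal generated by $R$ and $\K$. Modulo $\K$, the isometry $S$ is a unitary commuting with $\sigma$ and, by (X4), with $R$. So $\mathcal A$ is the closed span of $\K$ and the elements $S^jw$, where $w$ is a word in $\sigma$ and $R$ involving $R$. We have $U^l\otimes\K\subseteq C^*(X^+)$ by (X1). Together with \eqref{eq:shiftR}, this shows that $C^*(U)\otimes\mathcal A\subseteq C^*_q(X^+)$. The class $[u]$ is the image of the product $[U]\times[p]$, so it is enough to prove that $[p]=0$ in $K_0(\mathcal A)$.

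Let $e=e_\infty+R$, a projection in $\mathcal B$. At level $0$ it equals $e_\infty+p$. Hence
\[
[e,e_\infty]=[p]+[SS^*e,\,Se_\infty S^*].
\]
By (X4), the projections $SS^*e$ and $SeS^*$ differ by a compact operator of norm less than one. So they are joined by a path of projections which is constant modulo $\K$. The last class above is therefore $[SeS^*,Se_\infty S^*]=[e,e_\infty]$, and $[p]=0$.
\end{proof}

\subsection{The Roe algebra case}

We detect $[u]$ by twisting operators with a cocycle dual to the axis. We have no good norm bound for this twist in general, so we first localise to forests with a Bott element, in the spirit of \cite{Yu00,CWY15}.

\begin{prop}\label{prop:survives}
The class $[u]$ has infinite order in $K_1(C^*(X))$.
\end{prop}

\begin{proof}
Suppose that $[u^N]=0$ with $N\geq1$, and let $\eta>0$ be a small absolute constant. After replacing the module by a finite multiple, we find $r\geq N$ and a continuous path $(w_\tau)_{\tau\in[0,1]}$ from $u^N$ to $1$ in the unitisation of $C^*(X)$, such that each $w_\tau$ has propagation at most $r$ and is within $\eta$ of a unitary. Take an integer $L\geq100r$ which is large in terms of $r$ and $\eta$. Then take a level $k$ which is large in terms of $L$.

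\emph{The twist.} Let $I=\{\frac12\}\times[-k-\frac12,k+\frac12]$. For a path in $X$, consider the signed intersection number of its projection to the plane with $I$. For a closed path, this is the difference of the winding numbers about the two ends of $I$. It vanishes if the closed path has length at most $12r$. Indeed, either the path stays away from the ends of $I$, or it lies in a strip without short cycles and is null-homotopic in the graph.

So for $d(x,y)\leq4r$, the intersection number $c(x,y)$ of a geodesic from $y$ to $x$ is well defined and satisfies the cocycle identity. It vanishes for all but finitely many pairs. For $z\in\T$ and $T$ of propagation at most $4r$, put
\[
T^z=(z^{c(x,y)}T_{xy})_{x,y}.
\]
Twisting preserves adjoints, and it preserves the product of two operators of propagation at most $2r$.

\emph{The Bott element.} Take $f$ from Lemma \ref{lem:forest}, with parameters $(L,1,L)$. Choose unit vectors $\kappa(a)$ in a real Hilbert space with $\langle\kappa(a),\kappa(b)\rangle=e^{-|a-b|^2}$. On $X^+$ put
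\[
\phi(x)=\min\big\{1,(2-2|\pi(x)-(0,k)|_\infty/L)_+\big\},\qquad F(x)=\phi(x)\,\kappa(f(x)/L),
\]
with $F=0$ wherever $\phi=0$. Extend $F$ to $X$ by symmetry. It has finite support, so we may assume that it takes values in $\R^n$ with $n$ even. It vanishes on the axis, and $|F(x)-F(y)|\leq4r/L$ when $d(x,y)\leq r$. For $v\in\R^n$ let $Y_v=\{x:|F(x)-v|\leq\frac12\}$.

We claim that
\begin{equation}\label{eq:twist}
\|T^z\|\leq4\|T\|\quad\text{if $T=\chi_{Y_v}T\chi_{Y_v}$ has propagation at most $4r$.}
\end{equation}
Divide $X$ into four sets. Let $X_1$ and $X_2$ be the preimages of the squares of radius $20r$ about the two ends of $I$. Let $X_3$ consist of the other points which project to within $4r$ of $I$, and let $X_4$ be the rest. It suffices to see that $c$ is a coboundary on the support of each $T\chi_{X_a}$, since the twist then conjugates this piece by a diagonal unitary. For $a=4$ we have $c=0$. For $a=3$ it is the coboundary of $\pm\chi_{\{t\geq1\}}$. Finally, $f$ maps $Y_v\cap\{\phi=1\}$ to a set of diameter at most $L$. By Lemma \ref{lem:forest}, each $L$-component of $Y_v\cap\{\phi=1\}$ spans a tree, and on a tree $c$ is a coboundary. This deals with $a=1,2$ and proves \eqref{eq:twist}.

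Let $b:\R^n\to M_{2^{n/2}}(\mathbb C)$ be the composition of $\varrho_{1/4}$ with the Bott projection $\xi\mapsto\frac12(1+\mathrm{Cliff}(\xi))$ on $S^n$. It is $2\pi$-Lipschitz, and it equals a constant $b_\infty$ for $|v|\geq\frac14$. The class $[b]-[b_\infty]$ generates $K^0(\R^n)$. Let $b_v$ be multiplication by $x\mapsto b(v-F(x))$. By bounded geometry and the choice of $L$, we have $\|[w_\tau,b_v]\|\leq\eta$ for all $\tau$ and $v$. Put
\[
W_{\tau,v}=1+(w_\tau-1)(b_v-b_\infty)\big(1+(w_\tau^*-1)b_\infty\big).
\]
This differs by $(w_\tau w_\tau^*-1)b_\infty$ from the product
\begin{equation}\label{eq:product}
\big(1+(w_\tau-1)b_v\big)\big(1+(w_\tau^*-1)b_\infty\big).
\end{equation}
So $\|W^*W-1\|$ and $\|WW^*-1\|$ are at most an absolute constant times $\eta$. Moreover $W_{\tau,v}-1$ has propagation at most $2r$ and is supported in $Y_v\times Y_v$. Applying \eqref{eq:twist} to $W^*W-1$ and $WW^*-1$, we see that $W_{\tau,v}^z$ is invertible for all $z$, provided that $\eta$ was small enough.

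\emph{The index.} Twisting changes only finitely many entries of $W_{\tau,v}$, and these entries are compact. Also $W_{\tau,v}=1$ for $|v|\geq2$. So
\[
(v,z)\longmapsto W_{\tau,v}^zW_{\tau,v}^{-1}\in1+\K
\]
defines a class in $K^1(\R^n\times\T)$ which does not depend on $\tau$. For $\tau=1$ it is zero.

For $\tau=0$, the operator $w_0-1$ is supported on the axis. Hence $W_{0,v}$ equals \eqref{eq:product} with $b(v)$ in place of $b_v$. The determinants of $w_0^zw_0^*$ and $(w_0^z)^*w_0$ are $z^{\pm N}$ and $z^{\mp N}$. So the class is $\pm N([b]-[b_\infty])\times[z]$, which is not zero. This is a contradiction.
\end{proof}

\section{Construction of the Banach space}\label{sec:banach}

\subsection{Degree one maps from average embeddings}

We use a variant of the average distortion embeddings of \cite{Rab08,Nao21}.

\begin{defn}
Let $0<c\leq\frac12$. A non-zero finite dimensional normed space $V$ satisfies $(\mathrm{AE}_c)$ if the following holds. For every Borel probability measure $\nu$ on $S(V)$ whose barycentre has norm at most $\frac12$, there are $p\in[1,2]$ and a $1$-Lipschitz map $G:V\to\ell^p$ with
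\[
\iint\|G(x)-G(y)\|_p\,d\nu(x)\,d\nu(y)>c.
\]
\end{defn}

Cheng, Wang and Zhang \cite{CWZ26} derive Property (H) from a uniform embedding of the sphere into a Hilbert space. We replace their single embedding by a family, chosen by a minimax argument. The Gaussian tube in Step 2 below is their device \cite[Section 2]{CWZ26}; we include a proof of the form that we need.

\begin{prop}\label{prop:degree}
If $V$ satisfies $(\mathrm{AE}_c)$, then for some $N\geq1$ there is a degree one map $S(V\oplus_2\ell^2_{N+1})\to S^{\dim V+N}$ which is $\frac12$-H\"older, with a constant depending only on $c$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\nu$ be a probability measure on $S(V)$. If its barycentre has norm more than $\frac12$, then $\int\phi^2\,d\nu>c/2$ for some $\phi\in S(V^*)$. Otherwise we use $(\mathrm{AE}_c)$, together with Schoenberg's isometric embedding of $(\ell^p,\|\cdot\|_p^{1/2})$ into a Hilbert space \cite{Sch38}. After a finite rank projection, we obtain a map $G$ into a Euclidean space with $|G(x)-G(y)|^2\leq\|x-y\|$, whose variance under $\nu$ exceeds $c/2$.

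Both conditions on $\nu$ are weak$^*$ open. So finitely many functionals $\phi_a$ and maps $G_b$ serve for all $\nu$. We may assume that the $\phi_a$ span $V^*$. Write $G=(G_b)_b:V\to\R^n$. For $k=(k_b)\in\R^n$ and strictly positive weights $w_a,w_b$ of total sum one, put
\[
q_w(x,k)=\sum_aw_a\phi_a(x)^2+\sum_bw_b|G_b(x)-k_b|^2.
\]
Fix $k$. For each $\nu$ there is $w$ with $\int q_w(\cdot,k)\,d\nu>c/2$. By the minimax theorem, there is $w$ with $q_w(\cdot,k)>c/2$ on all of $S(V)$. If $|k|\geq\rho$, with $\rho$ large, we can even achieve this on all of $B(V)$. These conditions are convex in $w$ and open in $k$. A partition of unity therefore gives a smooth choice $w(k)$ such that $q_{w(k)}(x,k)>c/2$ on the boundary of $B(V)\times\{|k|\leq\rho\}$.

Identify $V$ with $\R^d$ as a vector space, and let $Q_k$ be the positive definite matrix of the form $\sum_aw_a(k)\phi_a^2$. On $B(V)\times\{|k|\leq\rho\}$ define
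\[
\Psi=(\Psi_1,\Psi_2),\qquad\Psi_1(x,k)=Q_k^{1/2}x,\qquad\Psi_2(x,k)=\big(w_b(k)^{1/2}(G_b(x)-k_b)\big)_b.
\]
Then $|\Psi|^2=q_{w(k)}$ and $|\Psi(x,k)-\Psi(y,k)|^2\leq2\|x-y\|$. The only zero of $\Psi$ is $(0,G(0))$. Its local degree is $\pm1$, because $\Psi$ is the homeomorphism $(x,k)\mapsto(x,G(x)-k)$ multiplied by a continuous family of invertible matrices. Finally, $\Psi$ is Lipschitz in $k$, uniformly in $x$. Rescaling $k$, and $\rho$ with it, we may assume that it is $1$-Lipschitz in $k$.

\emph{Step 2.} We now fit the ball of radius $\rho$ into a ball of radius $2$. There is a smooth map $\kappa$ from $\R^n$ to the unit sphere of some $\R^N$ such that every derivative $d\kappa_k$ is isometric and, for $|k|,|k'|\leq\rho$,
\[
\|d\kappa_k-d\kappa_{k'}\|\leq2|k-k'|,\qquad|\kappa(k)-\kappa(k')|\geq\tfrac12\min(1,|k-k'|).
\]
Indeed, take $\kappa(k)=M^{-1/2}(e^{i\langle\theta_l,k\rangle})_{l\leq M}$, where $(\theta_l)$ is a large standard Gaussian sample, normalised so that its matrix of second moments is the identity. By the law of large numbers, we may assume that its fourth moments in unit directions are at most $4$. This gives the first inequality, and the second for $|k-k'|\leq1$. We may also assume that $|\kappa(k)-\kappa(k')|^2$ is uniformly close to $2-2e^{-|k-k'|^2/2}$ on the ball, which gives the rest.

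Let $\mathcal T$ be the set of points $h=\kappa(k)+v$ with $|k|\leq\rho$, $v\perp d\kappa_k(\R^n)$ and $|v|\leq\frac1{16}$. Take two such points with $|h-h'|\leq\frac1{16}$, and put $\Delta=k'-k$. Then $|\Delta|\leq\frac38$, and Taylor's formula gives
\[
\langle h'-h,d\kappa_k\Delta\rangle\geq|\Delta|^2-|\Delta|^3-\tfrac18|\Delta|^2\geq\tfrac12|\Delta|^2.
\]
Hence $|k-k'|\leq2|h-h'|$ and $|v-v'|\leq3|h-h'|$. In particular $h$ determines $(k,v)$. By invariance of domain, the points with $|k|<\rho$ and $|v|<\frac1{16}$ are interior to $\mathcal T$.

Define $\Xi:B(V)\times\mathcal T\to\R^{d+N}$ by
\[
\Xi(x,h)=\big(\Psi_1(x,k),\ d\kappa_k\Psi_2(x,k)+v\big).
\]
Then $|\Xi|^2=|\Psi|^2+|v|^2$, so $|\Xi|\geq a:=\min(\sqrt{c/2},\frac1{16})$ on the boundary. The map $\Xi$ has a unique zero, of local degree $\pm1$. Moreover $|\Xi(\omega)-\Xi(\omega')|\leq C\|\omega-\omega'\|^{1/2}$, with an absolute constant $C$, whenever $\|\omega-\omega'\|\leq\frac1{16}$ and $|\Xi(\omega)|\leq1$.

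Extend $\varrho_a\circ\Xi$ by the pole to a map $\psi_0:V\oplus_2\R^N\to S^{d+N}$. It is $\frac12$-H\"older with a constant depending only on $c$, and it is constant outside the ball of radius $3$. On the unit sphere of $(V\oplus_2\R^N)\oplus_2\R$, send $(\omega,\tau)$ to $\psi_0(4\omega)$ if $\tau\geq0$, and to the pole otherwise. This map satisfies the same kind of estimate. It has degree $\pm1$, as one sees at the antipode of the pole. If necessary, compose it with a reflection.
\end{proof}

\subsection{A norm at each scale}

Fix an integer $L\geq1$. Let $D$ bound the cardinality of the closed balls of radius $11L$ in $X$, and choose $p\in(1,2]$ with $(2D)^{1-1/p}\leq2$. Let $Y\subseteq X$ be finite and non-empty.

A \emph{test function} is a $\frac1L$-Lipschitz function $Y\to[-1,1]$ whose support has diameter at most $11L$. For $m\in\R^Y$ put
\[
N(m)=\sup\Big(\sum_j|\langle m,F_j\rangle|^p\Big)^{1/p},
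\]
where $(F_j)$ runs over the families of disjointly supported test functions. Let $V_L(Y)$ be $\R^Y$ with the norm
\[
\|m\|=N(m)+\|m\|_1/L.
\]
H\"older's inequality gives $N(m)\leq2\|m\|_p$. A \emph{cut-off} is a $\frac1L$-Lipschitz function $Y\to[0,1]$. Half the product of a cut-off and a test function is a test function. So for disjointly supported cut-offs $\zeta_C$,
\begin{equation}\label{eq:cut}
\Big(\sum_CN(\zeta_Cm)^p\Big)^{1/p}\leq2N(m).
\end{equation}

\begin{lem}\label{lem:tree}
Let $Z\subseteq Y$. Suppose that each $3L$-component of the $L$-neighbourhood of $Z$ in $Y$ is isometric to a subset of a metric tree. Then there is a linear map $J:\R^Y\to\ell^p$ such that $\|Jm\|_p\leq48N(m)$ for all $m$, and $N(m)\leq16\|Jm\|_p$ for $m$ supported in $Z$.
\end{lem}

\begin{proof}
Root each tree. Group the points of $Z$ of depth in $[3Lj,3L(j+1))$ according to their ancestor at depth $3L(j-\frac12)$, using the root when $j=0$. Sorting by the parity of $j$, we cover $Z$ by two families of sets $C$ of diameter at most $9L$. Distinct members of one family are at distance at least $3L$. The cut-offs $\zeta_C=(1-d(\cdot,C)/L)_+$ are therefore disjointly supported within each family. Each support lies in a tree and has diameter at most $11L$.

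Let $\|m\|_{BL}$ be the supremum of $\langle m,F\rangle$ over all $\frac1L$-Lipschitz $F:Y\to[-1,1]$. Consider the tree spanned by the support of $\zeta_C$, rooted at a point of this support. Its vertices are taken to be the points of the support and the branch points, so it has fewer than $2D$ edges.

For $m$ carried by this support, let $J_Cm\in\R^{2D}$ list the total mass of $m$ and, for each edge, the mass beyond it times its length divided by $L$. The $\ell^1$-norm of the edge coordinates is the supremum of $\langle m,F\rangle$ over the $\frac1L$-Lipschitz functions vanishing at the root. Such functions are bounded by $11$ on the support. Hence $\|m\|_{BL}\leq\|J_Cm\|_1\leq12\|m\|_{BL}$. By the choice of $p$,
\[
\tfrac12\|m\|_{BL}\leq\|J_Cm\|_p\leq12\|m\|_{BL}.
\]
Put $Jm=(J_C(\zeta_Cm))_C$. As in \eqref{eq:cut}, each family satisfies $\sum_C\|\zeta_Cm\|_{BL}^p\leq(2N(m))^p$. This gives the first inequality.

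Now let $m$ be supported in $Z$, and let $(F_j)$ be disjointly supported test functions. Put $\zeta=\max(1,\sum_C\zeta_C)$ and $a_{jC}=|\langle\zeta_Cm,F_j/\zeta\rangle|$. Then $|\langle m,F_j\rangle|\leq\sum_Ca_{jC}$, and this sum has at most $2D$ non-zero terms. For any signs, $\sum_j\pm F_j/\zeta$ is $\frac4L$-Lipschitz and bounded by one. Hence $\sum_ja_{jC}\leq4\|\zeta_Cm\|_{BL}$. Therefore
\[
\sum_j|\langle m,F_j\rangle|^p\leq2^p\sum_C\Big(\sum_ja_{jC}\Big)^p\leq16^p\|Jm\|_p^p.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:AE}
For each $L$ and all large $k$, the space $V_L(Y)$ satisfies $(\mathrm{AE}_c)$ with $c=10^{-5}$, for every finite non-empty $Y\subseteq X(k,L)$.
\end{prop}

\begin{proof}
Put $\eta=10^{-6}$, and choose an integer $K$ with $2LK^{1/p-1}\leq\eta$. Put $w=4KD\sqrt{22L}$ and $\rho=4K^2w$. Take $f$ from Lemma \ref{lem:forest}, with parameters $(11L,\,K^2/\eta,\,2\rho+2\sqrt L)$.

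Let $m,m'$ be independent random unit vectors of $V_L(Y)$ with the same law, whose mean has norm at most $\frac12$. Then $\E\|m-m'\|\geq\frac12$. If $\E\|m-m'\|_1/L\geq\frac14$, the map $m\mapsto m/L\in\ell^1$ suffices. So assume that $\E N(m-m')\geq\frac14$.

Let $T(m)$ be the set of the $K$ points where $|m|$ is largest. Ties are broken by a fixed order, and $T(m)=Y$ if $|Y|<K$. Let $\widetilde m$ be the restriction of $m$ to $T(m)$. Since $\|m\|_1\leq L$,
\[
N(m-\widetilde m)\leq2\|m-\widetilde m\|_p\leq2LK^{1/p-1}\leq\eta.
\]
Let $Z_0$ be the set of $x\in Y$ such that, with probability more than $\eta/K$, the point $f(x)$ lies within $\rho$ of $f(T(m))$. A subset of $f(Z_0)$ with mutual distances more than $2\rho$ has at most $K^2/\eta$ points. So $f(Z_0)$ is covered by $K^2/\eta$ balls of radius $2\rho$. Hence Lemma \ref{lem:tree} applies to the $L$-neighbourhood $Z$ of $Z_0$ in $Y$.

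Let $\chi=(1-d(\cdot,Z_0)/L)_+$. Put $m_1=\chi\widetilde m$ and $m_2=(1-\chi)\widetilde m$, and likewise for $m'$. Note that $m_1$ is supported in $Z$, and $m_2$ in $T(m)\setminus Z_0$.

\emph{Case 1: $\E N(m_2)\leq10^{-4}$.} Then $\E N(m-m_1)\leq\delta:=10^{-4}+\eta$. With $J$ from Lemma \ref{lem:tree},
\[
\E\|Jm-Jm'\|_p\geq\tfrac1{16}\E N(m_1-m_1')-96\delta\geq\tfrac1{64}-97\delta>0.005.
\]
So the map $J/48$ suffices.

\emph{Case 2: $\E N(m_2)>10^{-4}$.} Partition $Y$ into the level sets $C$ of
\[
x\longmapsto\big\lfloor(\langle\theta,f(x)\rangle+\tau)/w\big\rfloor,
\]
where $\theta$ is a standard Gaussian vector and $\tau$ is uniform in $[0,w]$. If $|f(x)-f(y)|=d$, then $x$ and $y$ are separated with probability at most $d/w$, and lie in one cell with probability at most $w/d$. Put
\[
\zeta_C=\min\{1,d(\cdot,Y\setminus C)/L\},\qquad G(m)=(N(\zeta_Cm))_C\in\ell^p.
\]
By \eqref{eq:cut}, $G$ is $2$-Lipschitz with respect to $N$.

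Fix $m$. By the definition of $Z_0$, with probability at least $1-\eta$ the set $f(T(m'))$ is at distance more than $\rho$ from $f(T(m)\setminus Z_0)$. Fix such an $m'$. By the choice of $w$ and $\rho$, with probability at least $\frac12$ the partition has the following two properties:
\begin{itemize}
\item the ball of radius $11L$ in $Y$ about each point of $T(m)$ lies in one cell;
\item no cell meets both $T(m)\setminus Z_0$ and $T(m')$.
\end{itemize}
The first property gives $\zeta_C\widetilde m=\chi_C\widetilde m$. It also shows that a test function whose support meets $T(m)$ is supported in one cell. Summing over the cells which meet $T(m)\setminus Z_0$, we get
\[
N(m_2)^p\leq\sum_CN(\chi_Cm_2)^p\leq2^p\sum_CN(\chi_C\widetilde m)^p\leq2^p\|G(\widetilde m)-G(\widetilde m')\|_p^p.
\]
Here the second inequality is \eqref{eq:cut} for the cut-off $1-\chi$, and the third uses the second property. Averaging over $m$, $m'$ and the partition,
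\[
\E\|G(m)-G(m')\|_p\geq\tfrac14(1-\eta)10^{-4}-4\eta>2\cdot10^{-5}.
\]
So $G/2$ suffices for some partition.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the space of Section \ref{sec:space}.

(1) Fix $L$. For $z=(z_1,z_2)\in\Z^2$ put
\[
\phi_z(x)=(1-|\pi(x)-Lz|_\infty/L)_+,\qquad Y_z=\{x:\phi_z(x)>0\}.
\]
Each $Y_z$ is finite. Every point $x$ lies in at most four of them, and $\phi_z(x)\geq\frac12$ for some $z$.

If $|z_2|L$ is large enough for Proposition \ref{prop:AE}, put $V_{L,z}=V_L(Y_z)$ and $\Phi_{L,z}(x)=\phi_z(x)\delta_x$. For the other $z$, put $V_{L,z}=\R$ and $\Phi_{L,z}=\phi_z$. All the spaces $V_{L,z}$ satisfy $(\mathrm{AE}_c)$ with $c=10^{-5}$. By (X1), the sets $Y_z$ of the second kind have diameter at most some $r_L\geq L$.

In $V_L(Y_z)$ we have $\|\delta_x\|\leq2$ and $\|\delta_x-\delta_y\|\leq4d(x,y)/L$. So each $\Phi_{L,z}$ is $\frac6L$-Lipschitz, and $\Phi_L=(\Phi_{L,z})_z$ is a $\frac{17}L$-Lipschitz map into the $\ell^2$-sum of the $V_{L,z}$.

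Suppose that $d(x,y)>r_L$, and choose $z$ with $\phi_z(x)\geq\frac12$. If $z$ is of the second kind, then $\phi_z(y)=0$. If it is of the first kind, pair with the test function $(1-d(x,\cdot)/L)_+$. In both cases $\|\Phi_L(x)-\Phi_L(y)\|\geq\frac12$.

Fix $x_0\in X$ and let $L$ run over the powers of $2$. It follows that $x\mapsto(\Phi_L(x)-\Phi_L(x_0))_L$ is a coarse embedding of $X$ into the $\ell^2$-sum of all the $V_{L,z}$. Enlarge each summand as in Proposition \ref{prop:degree}. The new $\ell^2$-sum is separable and reflexive, and it has Property (H) by Lemma \ref{lem:sum}.

(2) The assembly map of $X^0\cong\Z$ is an isomorphism. Let $\alpha\in KX_1(X)$ be the image of the generator of $KX_1(X^0)$ corresponding to $[u]$. By naturality $\mu(\alpha)=[u]$, so (2) follows from Propositions \ref{prop:dies} and \ref{prop:survives}.

(3) We use the Mayer--Vietoris argument of \cite{HRY93}. Let $\mathfrak A$ be $C^*(X)$ or $C^*_q(X)$. For $*\in\{+,-,0\}$, let $\mathfrak A_*$ be the closure of the set of its elements supported in a bounded neighbourhood of $X^*$. By quasi-locality these are ideals, and $\mathfrak A_++\mathfrak A_-=\mathfrak A$. By (X1), the $r$-neighbourhoods of $X^+$ and $X^-$ intersect in the $r$-neighbourhood of the axis. Hence $\mathfrak A_+\cap\mathfrak A_-=\mathfrak A_0$.

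By Proposition \ref{prop:ST}, the ideal $\mathfrak A_0$ is the same for both algebras, and $K_1(\mathfrak A_0)=\Z[u]$. So there are exact sequences
\[
K_0(\mathfrak A)\stackrel{\partial}{\longrightarrow}\Z[u]\longrightarrow K_1(\mathfrak A_+)\oplus K_1(\mathfrak A_-),
\]
compatible with $i_*$. For the Roe algebra the second map is injective, by Proposition \ref{prop:survives}, so $\partial=0$. For the quasi-local algebra it is zero, by Proposition \ref{prop:dies} applied to both halves, so $\partial$ is onto. Thus $\partial:K_0(C^*_q(X))\to\Z$ is a surjection which vanishes on the image of $i_*$.
\end{proof}

\section{The case of Hilbert space}\label{sec:hilbert}

Theorem \ref{thm:main} does not decide whether $\mu_q$ is injective, or surjective, for spaces which coarsely embed into a Hilbert space. We do not expect our $X$ to embed into one, as its fibres resemble the relative expanders of \cite{AT15}. The maps of Lemma \ref{lem:forest} cut the strips into bounded pieces, but they do not separate all distant points. A proof for Hilbert space would have to use this difference.

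Our maps of spheres have degree one, as allowed by \cite[Definition 1.1]{KY12} and as in \cite{CWZ26}. We do not know whether they can be chosen to be homeomorphisms, which is the form of Property (H) quoted in \cite{CGZ21}. For this reason we proved Proposition \ref{prop:survives} directly, and no step above depends on \cite{CWY15} or \cite{CGZ21}.

\end{document}
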